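\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsfonts,amsthm,amsmath,mathrsfs}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Theorem}{Theorem}
\newtheorem{Remark}{Remark}

\newcommand{\bA}{\mathsf{A}}
\newcommand{\bT}{\mathsf{T}}
\newcommand{\bD}{\mathsf{D}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\stab}{\mathrm{Stab}}
\newcommand{\Attr}{\mathrm{Attr}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sympow}{{S}^{\scriptscriptstyle\bullet}}
\newcommand{\extpow}{{\textstyle\bigwedge}^{\scriptscriptstyle\bullet}}

\title{Euler characteristic of stable envelopes\\ by wall-crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
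Dinkins and Smirnov showed that, for the cotangent bundle of the full flag
variety, the equivariant Euler characteristic of a $K$-theoretic stable
envelope equals the index vertex of the 3d mirror. They obtained this as a
limit of an identity between vertex functions and elliptic stable envelopes.
We give an elementary proof from the definitions: the two sides jump in the
same way when the slope crosses a wall, and they have the same limit for large
slopes. The proof covers all generic ample slopes and gives an explicit
denominator for the index vertex.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be the cotangent bundle of the variety of full flags in
$\mathbb{C}^n$, and let $X^!$ be its 3d mirror, which is a second copy of $X$.
A torus fixed point $I\in X$ and a generic slope $s$ determine two objects:
\begin{itemize}
\item The Euler characteristic of the $K$-theoretic stable envelope of $I$.
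This is a rational function of the equivariant parameters of $X$.
\item The index vertex $\Ind^{!s}_{I^!}$. This is a power series in the
K\"ahler parameters of $X^!$, with one term for each torus fixed quasimap
based at the dual fixed point $I^!$.
\end{itemize}
The main theorem of Dinkins and Smirnov \cite[Theorem 2, restated as
Theorem 3]{DS} says that, for big enough generic $s$ and after a change of
variables,
$$
\Ind^{!s}_{I^!}=\chi\left(\bD_I\,\stab^{s+1}(I)\right),
$$
where $\bD_I$ is an explicit monomial.

The proof in \cite{DS} degenerates the mirror symmetry of vertex functions
established in \cite{D}, using the limits of elliptic stable envelopes found in
\cite{KS}. The result of \cite{D} rests in turn on the pole cancellation
theorem of \cite{AO}, on the Macdonald difference equations for vertex
functions in both sets of variables (see \cite{KZ}), and on a uniqueness
theorem of \cite{NS}. Botta and Dinkins \cite{BD} have since extended this
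route to bow varieties, with \cite{D} as the base case. We know of no other
proof.

The proof given here uses neither elliptic cohomology nor difference equations.
We show that both sides have the following two properties.
\begin{itemize}
\item As $s$ moves deep into the ample cone, they converge to the same product
of geometric series.
\item When $s$ crosses a wall, the value at $I$ either stays the same or
changes by an explicit multiple of the value at one other fixed point.
\end{itemize}
These properties determine a family of power series uniquely. For the index
vertex, the jump comes from exchanging the tails of two monotone sequences. For
the stable envelope, it is read off from one edge of a Newton polytope. Apart
from the definitions of the two sides, we need only localization, excision and
homotopy invariance in equivariant $K$-theory \cite[Chapter 5]{CG}.

Section \ref{basic} fixes notation. Sections \ref{index} and \ref{stable} prove
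the two properties for the index vertex and for stable envelopes, respectively.
Section \ref{main} contains the theorem, and section \ref{examples} gives two
examples.

Several ingredients have precedents. The wall-crossing formula for stable
envelopes, Proposition \ref{wallS}, is not new: its shape follows from
Okounkov and Smirnov \cite[Theorem 1]{OS}, and Su, Zhao and Zhong \cite{SZZ}
computed the coefficient in all types using the affine Hecke algebra. We
include a short direct proof. The matching of the walls of $X$ with the
resonances of $X^!$ is due to Kononov and Smirnov \cite{KS}. Lemma \ref{largeZ}
is a version of the product formulas for limits of vertex functions in
\cite{DS2,D}. Exchanging tails is the device of Lindstr\"om and of Gessel and
Viennot \cite{L,GV}, and the statistic to which we apply it resembles the one
for LLT polynomials, cf.\ \cite{BHMPS}. What we add is the direct proof of
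wall-crossing for the index vertex, Proposition \ref{wallZ}, and its use to
bypass the elliptic theory. We do not treat the separate result
\cite[Theorem 4]{DS} on slopes that lie on a wall.

\section{Basic properties of \texorpdfstring{$X$}{X}}\label{basic}

Our conventions are those of \cite{DS}. The symbol $[\mathsf{P}]$ is $1$ if
the statement $\mathsf{P}$ holds and $0$ otherwise.

\subsection{Fixed points, polarization and chamber}

The torus $\bT=\bA\times\mathbb{C}^\times_\hbar$ acts on $X$. Here $\bA$ is the
torus of diagonal matrices $\mathrm{diag}(u_1,\ldots,u_n)$ modulo scalars, with
coordinates $a_i=u_i/u_{i+1}$. Fixed points correspond to permutations
$I=(I_1,\ldots,I_n)$, and the tautological bundle $\mathcal{V}_i$ has character
$u_{I_1}+\dots+u_{I_i}$ at $I$. The polarization is the tangent bundle of the
flag variety, so
$$
T^{1/2}_IX=\sum_{j<k}\frac{u_{I_k}}{u_{I_j}},\qquad
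T_IX=T^{1/2}_IX+\hbar^{-1}(T^{1/2}_IX)^\vee .
$$
Let $\mathfrak{C}$ be the chamber in which $u_j/u_k$ is attracting for $j<k$.
It splits $T_IX$ into an attracting part $N_I^+$ and a repelling part
$N_I^-=\hbar^{-1}(N_I^+)^\vee$.

We adjoin $\hbar^{1/2}$ to all $K$-groups. Our power series lie in
$$
R=\mathbb{Z}[\hbar^{\pm1/2}][[a_1,\ldots,a_{n-1}]],
$$
and $\mathfrak{m}\subset R$ is the ideal generated by the $a_i$.

\subsection{Slopes and walls}

A slope $s\in\mathbb{R}^{n-1}$ stands for the fractional line bundle
$\bigotimes_i(\det\mathcal{V}_i)^{-s_i}$. We always write
$$
s_i=\lambda_i-\lambda_{i+1},\qquad \lambda\in\mathbb{R}^n .
$$
Only differences of the $\lambda_i$ will matter. Define
$I\lambda\in\mathbb{R}^n$ by $(I\lambda)_{I_i}=\lambda_i$. Up to a vector
independent of $I$, the weight of the slope at $I$ is $-I\lambda$.

The walls are the hyperplanes on which two entries of $\lambda$ differ by an
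integer. A slope is \emph{generic} if it lies on no wall, and the connected
components of the set of generic slopes are the \emph{alcoves}. A slope is
\emph{ample} if all $s_i>0$.

For ample $s$ and $\mu=I\lambda$ we have
$N_I^+=\sum_{j<k}\hbar^{-[\mu_j>\mu_k]}u_j/u_k$. We will use the two products
\begin{equation}\label{EP}
\begin{aligned}
E_I&=\extpow(N_I^+)^\vee
   =\prod_{j<k}\left(1-\hbar^{[\mu_j>\mu_k]}\,u_k/u_j\right),\\
P_I&=\sympow(\hbar\otimes N_I^+)
   =\prod_{j<k}\left(1-\hbar^{[\mu_j<\mu_k]}\,u_j/u_k\right)^{-1}.
\end{aligned}
\end{equation}
They do not depend on $s$, and $\extpow(T_IX)^\vee=E_I/P_I$.

\subsection{Ordering on fixed points}

Let $s$ be ample and $\mu=I\lambda$. The Bruhat order is generated by the
relations $I\prec (jk)I$ for $j<k$ with $\mu_j>\mu_k$. For such a pair
$J=(jk)I$ we have $u^{I\lambda-J\lambda}=(a_j\cdots a_{k-1})^{\mu_j-\mu_k}$.
Multiplying along a chain shows that, for every $J\succ I$,
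\begin{equation}\label{order}
u^{I\lambda-J\lambda}=\prod_i a_i^{\gamma_i}
\quad\text{with}\quad \gamma_i\ge0,\quad \sum_i\gamma_i\ge\min_i s_i .
\end{equation}

\subsection{Dual variety}

The parameters of $X^!$ carry a superscript $!$, and $z^!_i$ are its K\"ahler
parameters. The fixed point dual to $I$ is $I^!=I^{-1}$. On functions of
$a_i$ and $\hbar$, the mirror map $\kappa$ is the substitution
$a_i\mapsto \hbar^!z_i^!/q$, $\hbar\mapsto q/\hbar^!$. We treat it as an
identification:
\begin{equation}\label{kappa}
\hbar^!/q=\hbar^{-1},\qquad z_i^!=\hbar a_i .
\end{equation}

\section{Index vertex}\label{index}

\subsection{Fixed quasimaps}

Consider stable quasimaps $f$ from $\mathbb{P}^1$ to $X^!$ with
$f(\infty)=I^!$. Such an $f$ consists of bundles
$\mathscr{V}_1,\ldots,\mathscr{V}_{n-1},\mathscr{V}_n=\cO^{\oplus n}$ of ranks
$1,\ldots,n$, with maps in both directions between consecutive ones. The torus
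$\bT^!\times\mathbb{C}^\times_q$ acts on quasimaps, where $q$ is the weight of
$T_0\mathbb{P}^1$. At a fixed quasimap, the polarization of the reduced virtual
tangent space is
$$
\mathscr{T}^{1/2}=H^*\Big(\mathbb{P}^1,\ \sum_{i=1}^{n-1}
\big(\mathscr{V}_i^\vee\otimes\mathscr{V}_{i+1}
-\mathscr{V}_i^\vee\otimes\mathscr{V}_i\big)\Big)-T^{1/2}_{I^!}X^! .
$$

\begin{Definition}[{\cite[section 4.3]{DS}}]
Let $s$ be generic. The index $\cI_s(f)$ is the number of weights of
$\mathscr{T}^{1/2}$, counted with sign, that become negative powers of $q$
under the substitution $a_i^!=q^{s_i}$.\footnote{These are the weights counted
in the proof of \cite[Proposition 2]{DS} and in \cite[section 7.4]{DS}.}
The index vertex is the sum over fixed quasimaps
$$
\Ind^{!s}_{I^!}=\sum_f\Big(\frac{\hbar^!}{q}\Big)^{\cI_s(f)}
\prod_{i=1}^{n-1}(z_i^!)^{-\deg\mathscr{V}_i}.
$$
\end{Definition}

We now make this sum explicit. For real $y$, let
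$$
F(y)=\#\{r\in\mathbb{Z}\mid 0<r<y\}.
$$

\begin{Definition}
Let $\mu\in\mathbb{R}^n$. A \emph{$\mu$-pattern} is an array
$\nu=(\nu_{i,j})_{1\le j\le i\le n}$, with rows indexed by $i$ and columns by
$j$, such that $\nu_{n,j}=\mu_j$ and
$\nu_{i+1,j}-\nu_{i,j}\in\mathbb{Z}_{\ge0}$. Put $d_{i,j}=\mu_j-\nu_{i,j}$ and
$G(\mu)=\sum_{j<k}F(\mu_j-\mu_k)$, and define
\begin{gather}
\cI(\nu)=G(\mu)+\sum_{i=1}^{n-1}\sum_{j=1}^{i}
\Big(\sum_{k=1}^{i}F(\nu_{i,j}-\nu_{i,k})
-\sum_{k=1}^{i+1}F(\nu_{i,j}-\nu_{i+1,k})\Big),\label{ind}\\
w(\nu)=\hbar^{-\cI(\nu)}\prod_{j\le i<n}(\hbar a_i)^{d_{i,j}},
\qquad Z(\mu)=\sum_{\nu}w(\nu)\in R.\nonumber
\end{gather}
\end{Definition}

\begin{Lemma}\label{patterns}
For generic $s$ we have $\Ind^{!s}_{I^!}=Z(I\lambda)$. This series depends only
on the alcove of $s$.
\end{Lemma}

\begin{proof}
A fixed quasimap is constant on $\mathbb{P}^1\setminus\{0\}$. So its maps
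$\mathscr{V}_{i+1}\to\mathscr{V}_i$ vanish, and it is a flag of subsheaves of
$\cO^{\oplus n}$ which equals the flag $I^!$ away from $0$. Such a flag is
$\bA^!$-invariant exactly when it splits along the coordinate lines. Writing
$v_j=u^!_{I^!_j}$, the fixed quasimaps are therefore
$$
\mathscr{V}_i=\bigoplus_{j\le i}v_j\,\cO(-d_{i,j}\cdot 0),\qquad
d_{j,j}\ge d_{j+1,j}\ge\dots\ge d_{n,j}=0 .
$$
They correspond to the $\mu$-patterns for $\mu=I\lambda$, and the substitution
$a^!_i=q^{s_i}$ amounts to $v_j=q^{\mu_j}$.

For every integer $d$, the character of $H^*(\cO(d\cdot0))-1$ is
$(1-q^d)(q+q^2+\cdots)$. Hence the summand $(j,k)$ of
$\mathscr{V}_i^\vee\otimes\mathscr{V}_{i'}$, after its fiber at $\infty$ is
subtracted, contributes
$$
\left(q^{\mu_k-\mu_j}-q^{\nu_{i',k}-\nu_{i,j}}\right)(q+q^2+\cdots).
$$
The signed number of negative powers here is
\begin{equation}\label{summand}
F(\mu_j-\mu_k)-F(\nu_{i,j}-\nu_{i',k}).
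\end{equation}
Adding these numbers for $i'=i+1$ and subtracting them for $i'=i$ gives
(\ref{ind}). By (\ref{kappa}), the quasimap contributes $w(\nu)$. For fixed
integers $d_{i,j}$, each number (\ref{summand}) is constant on alcoves.
\end{proof}

\subsection{Large slopes}

\begin{Lemma}\label{largeZ}
If $s$ is generic and all $s_i$ exceed an integer $\ell\ge0$, then
$Z(I\lambda)\equiv P_I \bmod \mathfrak{m}^{\ell+1}$.
\end{Lemma}

\begin{proof}
Let $\mu=I\lambda$. We need only consider patterns with all $d_{i,j}\le\ell$.
For $j\ne k$, the two arguments in (\ref{summand}) then have the same sign. For
$j=k$, both terms vanish. So (\ref{summand}) equals
$[\mu_j>\mu_k](d_{i,j}-d_{i',k})$. The total contribution of a pair of columns
$j<k$ to $\cI(\nu)$ telescopes to
\begin{align*}
\sum_{i=k-1}^{n-1}(d_{i,j}-d_{i+1,k})-\sum_{i=k}^{n-1}(d_{i,j}-d_{i,k})
&=d_{k-1,j}&&\text{if }\mu_j>\mu_k,\\
\sum_{i=k}^{n-1}(d_{i,k}-d_{i+1,j})-\sum_{i=k}^{n-1}(d_{i,k}-d_{i,j})
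&=d_{k,j}&&\text{if }\mu_j<\mu_k.
\end{align*}
Since $\sum_{j<k}d_{k-1,j}$ is the sum of all the $d_{i,j}$, we obtain
$$
w(\nu)=\prod_{j<k}\left(\hbar^{[\mu_j<\mu_k]}\,u_j/u_k\right)^{d_{k-1,j}-d_{k,j}}.
$$
Patterns are parametrized by arbitrary nonnegative integers
$d_{k-1,j}-d_{k,j}$. Up to degree $\ell$, these are therefore the terms in the
expansion of $P_I$.
\end{proof}

\subsection{Wall-crossing}\label{wallsetup}

Suppose that exactly one pair of entries of $\mu\in\mathbb{R}^n$ differ by an
integer, say
$$
\mu_j-\mu_k=m\in\mathbb{Z},\qquad j<k .
$$
Let $\alpha\in\mathbb{Z}^n$ be the exponent of the monomial $t=u_j/u_k$, and
let $\epsilon>0$ be small. Put
$$
\mu^\pm=\mu\pm\epsilon\alpha,\qquad
c=\#\{l\mid j<l<k,\ \mu_k<\mu_l<\mu_j\}.
$$
Let $\bar\mu$ be $\mu$ with the entries $j$ and $k$ exchanged, and put
$\bar\mu^\pm=\bar\mu\pm\epsilon\alpha$.

\begin{Proposition}\label{wallZ}
If $m\le0$, then $Z(\mu^+)=Z(\mu^-)$. If $m>0$, then
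$$
Z(\mu^+)=Z(\mu^-)+(1-\hbar)\,\hbar^{c}\,t^m\,Z(\bar\mu^+).
$$
\end{Proposition}

\begin{proof}
Let $\nu$ be a $\mu$-pattern. Write $x_i=\nu_{i,j}$ and $y_i=\nu_{i,k}$, and
set $y_{k-1}=-\infty$. Both sequences are weakly increasing. Call
$i\in\{k-1,\ldots,n-1\}$ a \emph{contact} if
$$
\max(x_i,y_i)\le\min(x_{i+1},y_{i+1}).
$$
Thus $[x_i>y_i]-[x_i>y_{i+1}]$ is $1$ if $i$ is a contact with $x_i>y_i$, and
is $0$ otherwise. The same holds with $x$ and $y$ exchanged.

\emph{The jump of the index.} Adding $\pm\epsilon$ to column $j$ and
$\mp\epsilon$ to column $k$ is a bijection $\nu\mapsto\nu^\pm$ from
$\mu$-patterns to $\mu^\pm$-patterns. For an integer $r$ we have
$F(r+2\epsilon)=F(r)+[r>0]$ and $F(r-2\epsilon)=F(r)$. Only the terms of
(\ref{ind}) involving both columns can change, so
\begin{align*}
\cI(\nu^+)-\cI(\nu)
&=[m>0]+\sum_{i=k}^{n-1}[x_i>y_i]-\sum_{i=k-1}^{n-1}[x_i>y_{i+1}]\\
&=[m>0]-1+\#\{\text{contacts with }x_i>y_i\},\\
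\cI(\nu^-)-\cI(\nu)
&=\sum_{i=k}^{n-1}\big([y_i>x_i]-[y_i>x_{i+1}]\big)\\
&=\#\{\text{contacts with }x_i<y_i\}.
\end{align*}
We have $x_{k-1}>y_{k-1}$. If $x_i>y_i$ and $i$ is not a contact, then
$x_{i+1}\ge x_i>y_{i+1}$. It follows that $x_i>y_i$ at the first contact. It
also follows that patterns without a contact exist only if $m>0$, and they
satisfy $\cI(\nu^+)=\cI(\nu^-)$.

For a pattern with a contact, let $r^+(\nu)$ and $r^-(\nu)$ count the contacts
\emph{after the first} at which $x_i>y_i$ and $x_i<y_i$, respectively. Put
$$
C^\pm(\mu)=\sum_{\nu\text{ with a contact}}w(\nu)\,\hbar^{-r^\pm(\nu)}.
$$
We have shown that
\begin{equation}\label{ZC}
\begin{aligned}
Z(\mu^\pm)&=C^\pm(\mu)&&\text{if }m\le0,\\
Z(\mu^+)-Z(\mu^-)&=\hbar^{-1}C^+(\mu)-C^-(\mu)&&\text{if }m>0.
\end{aligned}
\end{equation}

\emph{Exchanging tails.} Given a contact $i$, exchange $x_l$ and $y_l$ for all
$l>i$. The result is a $\bar\mu$-pattern $\bar\nu$ with the same contacts and,
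up to the order of their entries, the same rows. So the sum over $i$ in
(\ref{ind}) is unchanged. The exponents of $\hbar a_j,\ldots,\hbar a_{k-1}$ in
$w$ drop by $m$, and those of the other $\hbar a_l$ are unchanged. Hence
$$
w(\nu)=\omega\,w(\bar\nu),\qquad
\omega=\hbar^{(k-j)m-G(\mu)+G(\bar\mu)}\,t^m .
$$
Exchanging at the last contact is a bijection between $\mu$-patterns with a
contact and $\bar\mu$-patterns with a contact, and it preserves $r^+$ and
$r^-$. Exchanging at the first contact is another such bijection, and it swaps
$r^+$ with $r^-$. Therefore
\begin{equation}\label{four}
C^+(\mu)=\omega\,C^+(\bar\mu)=C^-(\mu).
\end{equation}
Together with (\ref{ZC}), this proves the case $m\le0$.

For $m>0$, the first line of (\ref{ZC}) applies to $\bar\mu$, and (\ref{four})
gives
$$
Z(\mu^+)-Z(\mu^-)=(\hbar^{-1}-1)\,\omega\,Z(\bar\mu^+).
$$
It remains to compute $G(\mu)-G(\bar\mu)$. The pair $(j,k)$ contributes $m-1$.
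For $j<l<k$, the pairs $(j,l)$ and $(l,k)$ together contribute
$m-[\mu_k<\mu_l<\mu_j]$, because $F(y)-F(-y)=\lfloor y\rfloor+[y<0]$ for
$y\notin\mathbb{Z}$. All other terms cancel. The total is $(k-j)m-1-c$, so
$\omega=\hbar^{c+1}t^m$.
\end{proof}

\section{Stable envelopes}\label{stable}

\subsection{Definition and normalization}

The attracting set $\Attr(J)$ of a fixed point for the chamber $-\mathfrak{C}$
is the conormal bundle of a Schubert cell. It is an affine space with a linear
$\bT$-action, and its normal space at $J$ is $N_J^+$. The union
$\bigcup_{J\succeq I}\Attr(J)$ is closed.

For a Laurent polynomial $g$, let $\deg g\subset\mathbb{R}^n$ be its Newton
polytope in the variables $u_1,\ldots,u_n$, with $\deg 0=\emptyset$. Newton
polytopes add under multiplication. In particular, $\Delta=\deg E_I$ does not
depend on $I$. Put
$$
\bD_I=\sqrt{\frac{\det T^{1/2}_IX}{\det N_I^+}}.
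$$

\begin{Definition}[{\cite[section 9]{O}, \cite[section 2.2]{SZZ}}]
For generic $s$, the stable envelopes $\stab^s(I)\in K_\bT(X)$ for the chamber
$-\mathfrak{C}$ are the unique classes such that $\stab^s(I)$ is supported on
$\bigcup_{J\succeq I}\Attr(J)$, restricts to $\bD_I^{-1}E_I$ at $I$, and
satisfies
$$
\deg\stab^s(I)|_J\subset\deg\stab^s(J)|_J+I\lambda-J\lambda
$$
for all $J$. They depend only on the alcove of $s$. The sign of the
normalization is that of \cite[section 5.2]{DS}.
\end{Definition}

The classes that occur in the theorem are
$$
S^s_I=\bD_I\,\stab^{s+1}(I),\qquad s+1=(s_1+1,\ldots,s_{n-1}+1).
$$
Define $\rho$ by $u^{2\rho}=\prod_{j<k}u_j/u_k$. Passing from $s$ to $s+1$
replaces $\lambda$ by $\lambda+\rho$, and $\bD_I$ is $u^{-\rho-I\rho}$ times a
power of $\hbar^{1/2}$. These shifts cancel in the degree condition, which
leaves
\begin{equation}\label{axioms}
S^s_I|_I=E_I,\qquad \deg S^s_I|_J\subset\Delta+I\lambda-J\lambda .
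\end{equation}
By localization,
\begin{equation}\label{loc}
\chi(S_I^s)=\sum_{J\succeq I}\frac{S^s_I|_J}{E_J}\,P_J .
\end{equation}

\subsection{Large slopes}

\begin{Lemma}\label{largeS}
If $s$ is generic and all $s_i$ exceed an integer $\ell\ge0$, then
$\chi(S^s_I)\in R$ and $\chi(S_I^s)\equiv P_I\bmod\mathfrak{m}^{\ell+1}$.
\end{Lemma}

\begin{proof}
The term $J=I$ of (\ref{loc}) is $P_I$. By (\ref{EP}), $u^{2\rho}E_J$ is a
polynomial in the $a_i$ which is invertible in $R$. Its Newton polytope is
$\Delta+2\rho$. For $J\succ I$, (\ref{axioms}) and (\ref{order}) then show that
$u^{2\rho}S^s_I|_J$ is a polynomial in the $a_i$ whose terms all have degree
greater than $\ell$.
\end{proof}

\subsection{Wall-crossing}

Let $s$ be an ample slope on exactly one wall. Fix $I$ and apply the notation
of section \ref{wallsetup} to $\mu=I\lambda$. Ampleness gives $m\neq0$. Let
$J=(jk)I$ and define $\lambda^\pm$ by $I\lambda^\pm=\mu^\pm$, so that
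$J\lambda^\pm=\bar\mu^\mp$. For any fixed point $K$, we write $S_K^\pm$ for the
classes with the slopes given by $\lambda^\pm$.

\begin{Proposition}[cf.\ \cite{OS,SZZ}]\label{wallS}
If $m<0$, then $S_I^+=S_I^-$. If $m>0$, then
$$
S_I^+=S_I^-+(1-\hbar)\,\hbar^{c}\,t^m\,S_J^- .
$$
\end{Proposition}

\begin{proof}
\emph{The shape of the formula.} By homotopy invariance, $K_\bT(\Attr(K))$ is
freely generated over $K_\bT(pt)$ by the structure sheaf. Since $S_K^-|_K=E_K$,
the class $S_K^-$ is this generator along $\Attr(K)$. Removing the attracting
sets from the support one at a time, in increasing order, we get by excision
$$
S_I^+=\sum_{K\succeq I}g_K\,S_K^-,\qquad g_K\in K_\bT(pt),\quad g_I=1 .
$$
Letting $\epsilon\to0$ shows that both families $S^\pm$ satisfy (\ref{axioms})
with $\lambda$ itself. We claim that $\deg g_K\subset\{I\lambda-K\lambda\}$.
Indeed,
$$
g_KE_K=S_I^+|_K-\sum_{I\preceq L\prec K}g_L\,S_L^-|_K,
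$$
so by induction on $K$ we have
$\deg g_K+\Delta\subset\Delta+I\lambda-K\lambda$. The claim follows because
$\Delta$ is bounded.

The vector $I\lambda-K\lambda$ is integral only for $K=I$ and $K=J$, since only
one pair of entries of $\lambda$ are congruent modulo $\mathbb{Z}$. All other
$g_K$ therefore vanish. If $m<0$, then $J\prec I$ and we are done. If $m>0$,
then $S_I^+=S_I^-+g_JS_J^-$, where $g_J$ is $t^m$ times a function of $\hbar$
and
\begin{equation}\label{gJ}
g_JE_J=S_I^+|_J-S_I^-|_J .
\end{equation}

\emph{The coefficient.} Grade Laurent polynomials by giving $u_l$ height $-l$
for $l\ne k$, and giving $u_k$ height $-j$. Among the monomials $u_{l'}/u_l$
with $l<l'$, only $t^{-1}$ has height zero, and only the $u_k/u_l$ with $j<l<k$
have positive height. By (\ref{EP}), the highest components of $E_J$ and $E_I$
are respectively
$$
(1-t^{-1})\,M\quad\text{and}\quad(1-\hbar t^{-1})\,\hbar^cM,\qquad
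M=\prod_{j<l<k}\left(-\hbar^{[\mu_l>\mu_j]}\,u_k/u_l\right).
$$
Thus the highest face of $\Delta$ is the edge joining the exponents of
$t^{-1}M$ and $M$. By (\ref{axioms}),
$$
\deg S_I^\pm|_J\subset\Delta+(m\pm2\epsilon)\alpha .
$$
This translation slides the edge along its own line, and the translated edge
contains just one lattice point. So the components of $S_I^+|_J$ and $S_I^-|_J$
at the height of $M$ are
$$
b^+\,t^mM\quad\text{and}\quad b^-\,t^{m-1}M,
$$
where $b^\pm$ depend only on $\hbar$.

The points $I$ and $J$ lie on a projective line in the flag variety which is
fixed pointwise by the subtorus $\{u_j=u_k\}\subset\bT$. Hence $S_I^\pm|_J$ and
$S_I^\pm|_I=E_I$ become equal when we set $u_j=u_k$. This substitution preserves
height and sends $t$ to $1$, so
$$
b^+=b^-=(1-\hbar)\hbar^c .
$$
The component of (\ref{gJ}) at the height of $M$ now reads
$$
g_J\,(1-t^{-1})M=(1-\hbar)\hbar^c\,(t^m-t^{m-1})M,
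$$
which gives $g_J=(1-\hbar)\hbar^ct^m$.
\end{proof}

\section{Index vertex and stable envelopes}\label{main}

As in \cite{DS}, let
$\widetilde{A}^{s}_{I,J}=\stab^s(I)|_J\big/\stab^s(J)|_J$.

\begin{Theorem}\label{mainthm}
For every generic ample slope $s$ and every fixed point $I$,
\begin{align*}
\Ind^{!s}_{I^!}
&=\kappa\Big(\chi\big(\bD_I\,\stab^{s+1}(I)\big)\Big)\\
&=\kappa\Big(\sum_{J}\bD_I\,\widetilde{A}^{s+1}_{I,J}\,\bD_J^{-1}\,
\sympow(\hbar\otimes N_J^+)\Big),
\end{align*}
where the rational function on the right is expanded at $z^!=0$.
\end{Theorem}

\begin{proof}
The second equality is (\ref{loc}). By Lemma \ref{patterns}, the first says
that the differences
$$
\delta_I(s)=Z(I\lambda)-\chi(S_I^s)
$$
vanish. They lie in $R$ by Lemma \ref{largeS} with $\ell=0$, and they are
constant on alcoves. Let $\mathfrak{a}(s)\subset R$ be the ideal generated by
all the $\delta_I(s)$.

Let $s$ cross one wall inside the ample cone. By Propositions \ref{wallZ} and
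\ref{wallS}, each $\delta_I$ with $m<0$ stays the same. Each $\delta_I$ with
$m>0$ changes by $\pm(1-\hbar)\hbar^ct^m\delta_J$, where $t^m\in R$ and
$\delta_J$ is of the first kind. So $\mathfrak{a}(s)$ does not change.

The ample cone is open and convex, so any two generic points in it are joined
by a path in the cone that crosses finitely many walls, one at a time. Thus
$\mathfrak{a}(s)$ is independent of $s$. Taking all $s_i$ large, Lemmas
\ref{largeZ} and \ref{largeS} show that this ideal lies in
$\mathfrak{m}^{\ell+1}$ for every $\ell$. Hence it is zero.
\end{proof}

\begin{Remark}
In \cite{DS} the slope is assumed to be big enough, which means that it is
ample and that $s_i+\dots+s_j>j-i-1$ for all $i\le j$. Every slope that is
generic in the sense of \cite{DS} is generic in our sense. So Theorem
\ref{mainthm} contains \cite[Theorems 2 and 3]{DS}, and it covers more slopes
when $n\ge4$.
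\end{Remark}

The wall-crossing formula also makes the rationality of the index vertex
explicit.

\begin{Corollary}\label{denominator}
For generic ample $s$, and under the identification (\ref{kappa}),
$$
\Ind^{!s}_{I^!}\cdot\prod_{j<k}(1-\hbar u_j/u_k)
\in\mathbb{Z}[\hbar,a_1,\ldots,a_{n-1}].
$$
This polynomial equals $1$ if $s_1+\dots+s_{n-1}<1$.
\end{Corollary}

\begin{proof}
For the maximal element $I_0=(n,\ldots,1)$, the sum (\ref{loc}) has one term.
So $Z(I_0\lambda)=P_{I_0}=\prod_{j<k}(1-\hbar u_j/u_k)^{-1}$. If
$s_1+\dots+s_{n-1}<1$, all the vectors $I\lambda$ lie in the convex region
where $|\mu_j-\mu_k|<1$ for all $j,k$. The only walls there have $m=0$, so
$Z(I\lambda)=P_{I_0}$ for all $I$ by Proposition \ref{wallZ}. Every other ample
alcove is reached by wall-crossings, whose coefficients lie in
$\mathbb{Z}[\hbar,a_1,\ldots,a_{n-1}]$.
\end{proof}

\section{Examples}\label{examples}

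\subsection{\texorpdfstring{$T^*\mathbb{P}^1$}{T*P1}}

Let $n=2$, $a=u_1/u_2$ and $s>0$. For $I=(2,1)$, the index vertex is
$1/(1-\hbar a)$ for every generic $s$. For $I=(1,2)$, it has this value for
$s<1$ and gains $(1-\hbar)a^m/(1-\hbar a)$ at each wall $s=m$. So it equals
$$
\frac{1+(1-\hbar)(a+\dots+a^{\lfloor s\rfloor})}{1-\hbar a}
=\frac{1}{1-a}-\frac{(1-\hbar)a^{\lfloor s\rfloor+1}}{(1-a)(1-\hbar a)}.
$$
The right side is the localization sum found in \cite[section 7.5]{DS}.

\subsection{Flags in \texorpdfstring{$\mathbb{C}^3$}{C3}}

The factor $\hbar^c$ first matters for $n=3$. Take $I=(1,2,3)$ and
$\lambda=(6/5,3/5,0)$. Only the wall $\lambda_1-\lambda_3=1$ separates this
slope from the small ample slopes, and there $m=c=1$. Both sides of Theorem
\ref{mainthm} are therefore
$$
\frac{1+(1-\hbar)\hbar\,a_1a_2}{(1-\hbar a_1)(1-\hbar a_2)(1-\hbar a_1a_2)}.
$$
The coefficient of $a_1a_2$ is $2\hbar$. To check this, note that two fixed
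quasimaps have this degree, namely $(d_{1,1},d_{2,1},d_{2,2})=(1,1,0)$ and
$(1,0,1)$. Each has index $1$ by (\ref{ind}), so each contributes
$\hbar\,a_1a_2$.

\end{document}
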